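\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal J}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Tp}{\mathfrak T^+}
\newcommand{\Tm}{\mathfrak T^-}
\newcommand{\Sh}{\mathfrak S}
\newcommand{\dl}{\Delta\lambda}

\begin{document}

\title{The numerical topological-shape derivative in arbitrary dimension: enriched discretizations and consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the numerical topological-shape derivative of Gangl and Gfrerer, the exact sensitivity of a discretized two-material design problem with respect to one nodal value of a level set function. We compute it in every dimension $d\ge2$, for every polynomial degree and for level set functions that may vanish at nodes. We then ask whether resolving the material interface makes it converge to the classical derivatives, as happens in one dimension. For the usual methods the answer is negative: conforming XFEM of any degree misses the polarization term, and for the unfitted Nitsche method the derivative can be infinite at every interior node. Finally, we construct a conforming discretization, with $d$ additional functions per new inclusion, whose exact sensitivities converge to the classical topological derivative at rate $h$ and to the classical shape derivative, in the mean, at rate $h^{1/2}$.
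\end{abstract}

\tableofcontents

\section{Introduction}

Level set methods for optimal design use two kinds of sensitivities. The shape derivative \cite{DZ} tells how to move an interface, and the topological derivative \cite{SZ,Amstutz} tells where to insert a small inclusion. Gangl and Gfrerer \cite{GG} merged the two on the discrete level. They change one nodal value of a piecewise linear level set function and divide the change of the discrete cost by the volume that has switched material. Their main result \cite[Theorem 4.6]{GG} evaluates the limit for a reaction-diffusion problem and linear elements in two dimensions.

The resulting formula lacks one term of the classical topological derivative and one term of the classical shape derivative. This is attributed in \cite{GG} to the unresolved kink of the solution at the interface, and \cite[Remark 5.1]{GG} predicts that XFEM or CutFEM would restore the missing topological term. The same authors recently confirmed this for an enriched method in one space dimension \cite{GG26}. To our knowledge, the question has remained open for $d\ge2$.

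The goal of this paper is to extend the formula and to answer that question for all $d\geq 2$. We obtain the following results.
\begin{enumerate}
\item One formula gives the derivative for Lagrange elements of any degree in any dimension, also when the level set function vanishes at nodes (Theorem \ref{thm:standard}). A second formula covers spaces that are enriched around the new inclusion (Theorem \ref{thm:enriched}).
\item The prediction fails for $d\ge2$. No local conforming enrichment that is elementwise polynomial outside the inclusion recovers the topological derivative (Theorem \ref{thm:nogo}). For the Nitsche method of \cite{HH}, the difference quotient can diverge like $1/\eps$ (Proposition \ref{prop:nitsche}).
\item There is a conforming discretization whose exact derivative converges to both classical derivatives, with constants that do not depend on how the interface cuts the mesh (Theorem \ref{thm:consistent}). It adds $d$ functions for each new inclusion, and fewer do not suffice (Proposition \ref{prop:dfunctions}).
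\end{enumerate}

Sections \ref{sec:cont} and \ref{sec:num} fix the continuous and the discrete setting. The formulas are derived in Section \ref{sec:der} and compared with the classical derivatives in Section \ref{sec:conn}. Section \ref{sec:concl} concludes, and the appendix contains two longer proofs.

\section{Model problem and continuous setting}\label{sec:cont}

Let $D\subset\R^d$, $d\ge2$, be a bounded polyhedral Lipschitz domain and $\Gamma_D\subset\partial D$. For a design $\Omega\subset D$, the coefficient $\lambda_\Omega$ equals $\lambda_1>0$ in $\Omega$ and $\lambda_2>0$ elsewhere. The coefficients $\alpha_\Omega,\tilde\alpha_\Omega\ge0$ and $f_\Omega$ are defined in the same way. We write $\dl=\lambda_1-\lambda_2$, and similarly $\Delta\alpha$, $\Delta\tilde\alpha$, $\Delta f$. We assume $|\Gamma_D|>0$ or $\alpha_1,\alpha_2>0$, so that
\[
a_\Omega(u,v)=\int_D\lambda_\Omega\nabla u\cdot\nabla v+\alpha_\Omega uv
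\]
is coercive on $V_0=\{v\in H^1(D):v|_{\Gamma_D}=0\}$, uniformly in $\Omega$. As in \cite{GG}, the cost is
\[
g(\Omega,u)=c_1|\Omega|+c_2\int_D\tilde\alpha_\Omega(u-\hat u)^2 ,
\]
where $\hat u\in C(\overline D)$ is given. The state $u$, with $u=g_D$ on $\Gamma_D$, and the adjoint state $p\in V_0$ solve
\begin{equation}\label{eq:state}
a_\Omega(u,v)=\int_Df_\Omega v,\qquad a_\Omega(v,p)=-2c_2\int_D\tilde\alpha_\Omega(u-\hat u)v\qquad\text{for all }v\in V_0 .
\end{equation}
The Lagrangian $g(\Omega,u)+a_\Omega(u,p)-\int_Df_\Omega p$ is the integral of a density $F_1(u,p)$ over $\Omega$ plus the integral of a density $F_2(u,p)$ over $D\setminus\Omega$. Their difference is
\begin{equation}\label{eq:F}
F(u,p)=\ell(u,p)+\dl\,\nabla u\cdot\nabla p,\qquad
\ell(u,p)=c_1+c_2\Delta\tilde\alpha\,(u-\hat u)^2+\Delta\alpha\,up-\Delta f\,p .
\end{equation}

\subsection{Classical topological derivative}

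We describe inclusions of material 1 in material 2. For the opposite case, here and below, exchange the indices and replace $c_1$ by $-c_1$.

Let $\omega\ni0$ be a bounded open set, and let $\lambda_\omega$ equal $\lambda_1$ in $\omega$ and $\lambda_2$ in $\R^d\setminus\omega$. Let $\dot H$ be the completion of $C_c^\infty(\R^d)$ in the norm $\|\nabla w\|_{L^2}$. For a closed subspace $W\subset\dot H$ and $\xi\in\R^d$, define $K^W_\xi\in W$ and the symmetric matrix $M_W$ by
\begin{align}
\int_{\R^d}\lambda_\omega\nabla K_\xi^W\cdot\nabla w&=-\dl\int_\omega\xi\cdot\nabla w\qquad\text{for all }w\in W,\label{eq:corr}\\
\xi'\cdot M_W\xi&=\dl\,\xi\cdot\xi'-\frac1{|\omega|}\int_{\R^d}\lambda_\omega\nabla K^W_\xi\cdot\nabla K^W_{\xi'} .\notag
\end{align}
For $W=\dot H$ we write $K_\xi$ and $M$. The latter is the polarization matrix of $\omega$. The classical topological derivative for the inclusions $x+\eps\omega$, normalized by their volume, is
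\begin{equation}\label{eq:TD}
d_\omega g(\Omega)(x)=\ell(u,p)(x)+\nabla p(x)\cdot M\nabla u(x),
\end{equation}
see \cite{Amstutz} and \cite[Section 5.1]{GG}. We use \eqref{eq:TD} as the reference value in every dimension. The term missing in \cite{GG} is the difference between $M$ and $\dl\,I$.

Galerkin orthogonality gives
\begin{equation}\label{eq:pyth}
\xi\cdot(M_W-M)\xi=\frac1{|\omega|}\min_{w\in W}\int_{\R^d}\lambda_\omega|\nabla(K_\xi-w)|^2 .
\end{equation}
Moreover, if $\omega\subset B(0,r)$ and $|\omega|\ge\kappa r^d$, then
\begin{equation}\label{eq:gap}
\xi\cdot(\dl\,I-M)\xi\ge c\,(\dl)^2|\xi|^2,\qquad c=c(d,\kappa,\lambda_1,\lambda_2)>0 .
\end{equation}
To see this, insert $w(y)=\chi(y/r)\,\xi\cdot y$ in \eqref{eq:corr}, where $\chi$ is a cutoff function equal to one on the unit ball, and apply the Cauchy--Schwarz inequality.

\subsection{Classical shape derivative}

Let the interface $\Gamma=\partial\Omega\cap D$ be smooth, with normal $n$ pointing out of $\Omega$. Denote by $u_1,p_1$ and $u_2,p_2$ the restrictions to the two materials. The fluxes $\lambda\partial_nu$ and $\lambda\partial_np$ are continuous across $\Gamma$, and we set $[\partial_nu]=\partial_nu_1-\partial_nu_2$. The shape derivative in the direction $V$ is $\int_\Gamma L\,V\cdot n$, where \cite[Section 2.2]{GG}
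\begin{align}
L&=\ell(u,p)+\dl\,\nabla_\Gamma u\cdot\nabla_\Gamma p-\Big(\frac1{\lambda_1}-\frac1{\lambda_2}\Big)(\lambda\partial_nu)(\lambda\partial_np)\notag\\
&=\ell(u,p)+\lambda_1\nabla u_1\cdot\nabla p_1-\lambda_2\nabla u_2\cdot\nabla p_2-(\lambda\partial_np)[\partial_nu]-(\lambda\partial_nu)[\partial_np].\label{eq:L}
\end{align}

\paragraph{Relation to literature}
Exact shape derivatives of unfitted discretizations are well developed. Berggren \cite{Berggren} obtained one-sided derivatives of integrals under nodal perturbations of a level set function for $d=2,3$, building on the dilations of Delfour \cite{Delfour}. Further results are in \cite{SW,Wegert,WBC}. The terms of first order in Lemma \ref{lem:vol} below belong to this line of work. The topological terms of higher order and the limit $h\to0$ are our concern here.

The closest work on that limit is the one-dimensional study \cite{GG26}. For density methods, Amstutz, Dapogny and Ferrer \cite{ADF} match both classical derivatives by a suitable material interpolation. Galerkin approximations of the polarization matrix are used in \cite{GNS}, and adding the asymptotic profile of a small inclusion to a finite element space is a known device, see for instance \cite{CC}. Our treatment of the interface uses the ridge function of Mo\"es et al.\ \cite{Moes} and a stabilization in the spirit of the ghost penalty \cite{Burman}.

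\section{Numerical setting}\label{sec:num}

Consider a conforming mesh of closed simplices $\tau$, with nodes $x_k$ and hat functions $b_k$. The patch of $x_k$ is the union of the elements containing it, and the other nodes of the patch are its neighbours. Let $S_h^q$ be the space of continuous piecewise polynomials of degree $q\ge1$, and $I_h$ the nodal interpolant onto $S_h^1$. We assume that $\Gamma_D$ is a union of facets and that $g_D$ is the trace of a function in $S_h^1$. A design is a set $\Omega(\phi)=\{\phi<0\}$, where $\phi\in S_h^1$ does not vanish identically on any element. We write $\phi_i=\phi(x_i)$.

A \emph{discretization} assigns to $\phi$ a finite-dimensional space $V_h\subset H^1(D)$ containing $S_h^1$, and a symmetric positive semidefinite form $s$ on $V_h$. The discrete state $u_h$ and adjoint state $p_h$ solve \eqref{eq:state} in $V_h$, with $a_{\Omega(\phi)}+s$ in place of $a_\Omega$. The discrete cost is $\J(\phi)=g(\Omega(\phi),u_h)$. The \emph{standard discretization} is $V_h=S_h^q$, $s=0$. The setting of \cite{GG} is the standard discretization with $d=2$, $q=1$ and $\hat u\in S_h^1$.

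Whenever $h\to0$, the meshes are shape regular and quasi-uniform, and we use three standard facts.
\begin{itemize}
\item[(F1)] If $v$ is a polynomial of bounded degree, $A\subset\tau$ and $|A|\ge|\tau|/2$, then $\|v\|_{L^\infty(\tau)}\le C|\tau|^{-1/2}\|v\|_{L^2(A)}$. This follows by compactness on the reference simplex.
\item[(F2)] The Scott--Zhang operator $\Pi_h$ \cite{ScZh} is a local, $H^1$-stable projection onto $S_h^q$. It has the usual local approximation properties and preserves discrete Dirichlet data.
\item[(F3)] Let $B\Subset B'\Subset D$ be balls and $\lambda>0$, $\alpha\ge0$ constants. Let $v\in W^{1,\infty}(B')$ and $v_h\in S_h^q$ satisfy $\int\lambda\nabla(v-v_h)\cdot\nabla\chi+\alpha(v-v_h)\chi=0$ for all $\chi\in S_h^q$ supported in $B'$. Then, for small $h$ \cite{SchatzWahlbin},
\[
\|v-v_h\|_{W^{1,\infty}(B)}\le C\Big(\inf_{\chi\in S_h^q}\|v-\chi\|_{W^{1,\infty}(B')}+\|v-v_h\|_{L^2(B')}\Big).
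\]
\end{itemize}

\section{Numerical topological-shape derivative}\label{sec:der}

Following \cite{GG}, a node belongs to $\Tm$ if $\phi\le0$ on its patch, to $\Tp$ if $\phi\ge0$ on its patch, and to $\Sh$ otherwise. For $\eps>0$, the function $\phi_\eps$ arises from $\phi$ by replacing the nodal value $\phi_k$ with $\eps$, $-\eps$ or $\phi_k+\eps$, respectively. With $E_\eps=\Omega(\phi_\eps)\triangle\Omega(\phi)$, the numerical topological-shape derivative is
\[
d\J(\phi)(x_k)=\lim_{\eps\searrow0}Q_{k,\eps},\qquad Q_{k,\eps}=\frac{\J(\phi_\eps)-\J(\phi)}{|E_\eps|}.
\]
We exclude nodes $x_k\in\mathfrak T^\pm$ for which $\phi$ vanishes on a whole facet opposite to $x_k$. There an entire element switches material for every $\eps>0$, so the quotient is a finite difference and no derivative is being taken.

\subsection{Computation of the switched volume}

Put $\sigma_k=1$ for $x_k\in\Tp$ and $\sigma_k=-1$ otherwise. Put $\phi^0=\phi$ for $x_k\in\Sh$ and $\phi^0=-\sigma_k(\phi-\phi_kb_k)$ for $x_k\in\mathfrak T^\pm$. In all three cases we have, up to null sets,
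\[
E_\eps=\{-\eps b_k<\phi^0<0\},\qquad\chi_{\Omega(\phi_\eps)}-\chi_{\Omega(\phi)}=\sigma_k\chi_{E_\eps}.
\]
To every element $\tau\ni x_k$ we attach an order $o_\tau$ and, if the order is finite, a measure $\nu_\tau$.

\paragraph{Configuration A} The function $\phi^0$ takes both signs on $\tau$. Then
\[
o_\tau=1,\qquad\nu_\tau(v)=\int_{\tau\cap\{\phi^0=0\}}\frac{v\,b_k}{|\nabla\phi^0|}\,dS .
\]

\paragraph{Configuration B} We have $\phi^0\le0$ on $\tau$ and $\phi^0(x_k)=0$. Let $t_1,\dots,t_n$, $1\le n\le d$, be the negative nodal values of $\phi^0$ on $\tau$. Let $\Sigma$ be the $(d-n)$-dimensional face on which $\phi^0$ vanishes. Then
\[
o_\tau=n,\qquad\nu_\tau(v)=\binom dn\frac{|\tau|}{|t_1\cdots t_n|}\;\frac1{|\Sigma|}\int_\Sigma v\,b_k^n\,dS .
\]
For $n=d$, the mean over $\Sigma=\{x_k\}$ is the value at $x_k$.

\paragraph{Configuration C} In the remaining cases, $o_\tau=\infty$.

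\begin{lemma}\label{lem:vol}
In Configurations A and B, $\nu_\tau(1)>0$ and
\[
\lim_{\eps\searrow0}\eps^{-o_\tau}\int_{E_\eps\cap\tau}v=\nu_\tau(v)\qquad\text{for all }v\in C(\tau).
\]
In Configuration C, $E_\eps\cap\tau$ is empty for small $\eps$. The order $o=\min_{\tau\ni x_k}o_\tau$ lies in $\{1,\dots,d\}$.
\end{lemma}

\begin{proof}
In Configuration A, the coarea formula gives
\[
\frac1\eps\int_{E_\eps\cap\tau}v=\int_0^1\int_{\tau\cap\{\phi^0=-\eps t\}}\frac{v\,\chi_{\{b_k>t\}}}{|\nabla\phi^0|}\,dS\,dt .
\]
The plane $\{\phi^0=0\}$ meets the interior of $\tau$. Hence the inner integral converges to its value at $\eps=0$ for all but at most one $t$. Dominated convergence and $\int_0^1\chi_{\{b_k>t\}}dt=b_k$ give the claim.

In Configuration B, let $\beta_1,\dots,\beta_d$ be the barycentric coordinates of the vertices other than $x_k$, with the negative ones first. Then $dx=d!\,|\tau|\,d\beta$. Substitute $\beta_i=\eps y_i/|t_i|$ for $i\le n$. The set $E_\eps\cap\tau$ becomes
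\[
y_i>0\ \ (i\le n),\qquad \beta_i\ge0\ \ (i>n),\qquad\sum_{i\le n}y_i<b_k=1-\sum_{i>n}\beta_i-O(\eps).
\]
In the limit, integration over $y$ produces the factor $b_k^n/n!$. The coordinates $\beta_{n+1},\dots,\beta_d$ parametrize $\Sigma$ by a simplex of volume $1/(d-n)!$. This gives $\nu_\tau$. In both configurations $\nu_\tau(1)>0$, since $b_k>0$ in the relative interior of the domain of integration.

In Configuration C, either $\phi^0\ge0$ on $\tau$, or $\phi^0\le\phi^0(x_k)b_k$ with $\phi^0(x_k)<0$. So $E_\eps\cap\tau$ is empty for small $\eps$.

If $x_k\in\mathfrak T^\pm$, all elements of the patch are in Configuration B. If $x_k\in\Sh$ and $\phi_k\ne0$, some neighbour has the opposite sign, which gives Configuration A. If $x_k\in\Sh$ and $\phi_k=0$, some neighbour is negative, which gives A or B. Thus $o\le d$.
\end{proof}

\subsection{Computation via the Lagrangian framework}

We use the Lagrangian splitting of \cite{GS,GG}, allowing the space to grow. Suppose that $\phi_\eps$ is discretized with a space $V_\eps\supset V_h$ and a form extending $s$. Let $u_\eps$ be the perturbed state and $e=u_\eps-u_h$. Writing $a_\eps,f_\eps,\tilde\alpha_\eps$ for the data of $\Omega(\phi_\eps)$, define the residuals
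\begin{align*}
R_\eps(v)&=\int_Df_\eps v-a_\eps(u_h,v)-s(u_h,v),\\
R^*_\eps(v)&=2c_2\int_D\tilde\alpha_\eps(u_h-\hat u)v+a_\eps(v,p_h)+s(v,p_h).
\end{align*}

\begin{lemma}\label{lem:lag}
We have $a_\eps(e,v)+s(e,v)=R_\eps(v)$ for all $v\in V_\eps\cap V_0$, and
\begin{equation}\label{eq:split}
\J(\phi_\eps)-\J(\phi)=\sigma_k\int_{E_\eps}F(u_h,p_h)+R_\eps^*(e)+c_2\int_D\tilde\alpha_\eps e^2 .
\end{equation}
If $V_h\subset W^{1,\infty}(D)$, then $|R_\eps(v)|+|R^*_\eps(v)|\le C|E_\eps|\,\|v\|_{H^1}$ for $v\in V_h\cap V_0$, with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
The first statement is the perturbed state equation. Let $\Lag_\eps$ and $\Lag_0$ be the perturbed and unperturbed Lagrangians, including the term $s(u,p)$. Since $p_h$ is an admissible test function for both problems,
\[
\J(\phi_\eps)-\J(\phi)=\big[\Lag_\eps(u_h,p_h)-\Lag_0(u_h,p_h)\big]+\big[\Lag_\eps(u_h+e,p_h)-\Lag_\eps(u_h,p_h)\big].
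\]
The first bracket is the integral of $\sigma_kF$ over $E_\eps$. The second gives the remaining terms of \eqref{eq:split}, because $\Lag_\eps$ is quadratic in $u$.

For $v\in V_h\cap V_0$, the unperturbed equations reduce both residuals to integrals over $E_\eps$. Their integrands are bounded by $C\|v\|_{W^{1,\infty}}$, and all norms on $V_h$ are equivalent.
\end{proof}

\begin{theorem}[Numerical topological-shape derivative]\label{thm:standard}
For the standard discretization with any $d\ge2$ and $q\ge1$, the derivative exists and equals
\begin{equation}\label{eq:standard}
d\J(\phi)(x_k)=\sigma_k\,\frac{\sum_{\tau:\,o_\tau=o}\nu_\tau\big(F(u_h,p_h)|_\tau\big)}{\sum_{\tau:\,o_\tau=o}\nu_\tau(1)} .
\end{equation}
\end{theorem}

\begin{proof}
Here $V_\eps=V_h$. Coercivity and Lemma \ref{lem:lag} give $\|e\|_{H^1}\le C|E_\eps|$. Hence the last two terms of \eqref{eq:split} are $O(|E_\eps|^2)$. Divide by $|E_\eps|$ and apply Lemma \ref{lem:vol} to the numerator and the denominator.
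\end{proof}

\begin{remark}
If $x_k\in\mathfrak T^\pm$ and $\phi$ vanishes at no neighbour, then $o=d$. In this case \eqref{eq:standard} averages the values $\sigma_kF|_\tau(x_k)$ with the weights $|\tau|/\prod_{x_i\in\tau,\,i\ne k}|\phi_i|$. For $d=2$ and $q=1$, these are the topological formulas of \cite[Theorem 4.6]{GG}, and Configuration A gives its shape formula.

If $\phi$ vanishes at a neighbour, the topological formulas of \cite{GG} have zero denominators. Then $o<d$, and the derivative is an average over edges or faces.

The proof uses only coercivity and the elementwise continuity of $F$. It therefore also applies to linear elasticity, with $\dl\,\nabla u\cdot\nabla p$ replaced by $(\mathbb C_1-\mathbb C_2)\nabla^su:\nabla^sp$.
\end{remark}

\subsection{Computation for enriched spaces}\label{sec:enr}

Let $x_k\in\Tp$ be an interior node with $\phi_i>0$ at all neighbours. The cones $C_\tau=\{t(x-x_k):x\in\tau,\ t\ge0\}$, $\tau\ni x_k$, tile $\R^d$. Let $\omega=\omega_k$ be the open polytope whose part in $C_\tau$ is the simplex spanned by $0$ and the points $(x_i-x_k)/\phi_i$, where $x_i\in\tau$, $i\ne k$.

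Let $A_\eps:\R^d\to\R^d$ be linear on each cone, with
\[
A_\eps(x_i-x_k)=\frac{\phi_i}{\phi_i+\eps}\,(x_i-x_k).
\]
This map is bi-Lipschitz and preserves each cone, and its Jacobian tends to $I$ uniformly. The map $\Psi_\eps(y)=x_k+\eps A_\eps(y)$ sends $\omega$ exactly onto the new inclusion $E_\eps$. So $d_{\omega_k}g$ is the classical derivative that corresponds to the discrete perturbation.

Let $W$ be a finite-dimensional space of compactly supported functions in $H^1(\R^d)$. Define
\[
w^\eps=\eps\,w\circ\Psi_\eps^{-1},\qquad W^\eps=\{w^\eps:w\in W\}.
\]
For small $\eps$, these functions are supported in the interior of the patch. Finally, let $G$ and $P$ be the fields on $\R^d$ that equal $\nabla u_h|_\tau(x_k)$ and $\nabla p_h|_\tau(x_k)$ on $C_\tau$.

\begin{theorem}[Enriched discretizations]\label{thm:enriched}
Let the functions in $V_h$ be Lipschitz in $D$ and polynomial on each element of the patch. Discretize $\phi_\eps$ with $V_\eps=V_h\oplus W^\eps$, where $s$ ignores the second component. Then
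\begin{equation}\label{eq:enriched}
d\J(\phi)(x_k)=\ell(u_h,p_h)(x_k)+B_W(G,P),
\end{equation}
where
\[
B_W(G,P)=\frac1{|\omega|}\Big(\dl\int_\omega G\cdot P+\int_{\R^d}\lambda_\omega\nabla K\cdot P\Big)
\]
and $K\in W$ solves $\int_{\R^d}\lambda_\omega(G+\nabla K)\cdot\nabla w=0$ for all $w\in W$.
\end{theorem}

\begin{proof}
The sum is direct for small $\eps$, since a function in $W^\eps$ vanishes on an open part of each element. Fix norms on $V_h$ and $W$. On the supports of the functions in $W$, the coefficient $\lambda_{\Omega(\phi_\eps)}\circ\Psi_\eps$ equals $\lambda_\omega$, and $\nabla u_h\circ\Psi_\eps\to G$, $\nabla p_h\circ\Psi_\eps\to P$ uniformly. A change of variables therefore gives, for $v\in V_h$ and $w,\tilde w\in W$,
\begin{align*}
a_\eps(v,w^\eps)&=O(\eps^d)\|v\|\|w\|,\\
a_\eps(\tilde w^\eps,w^\eps)&=\eps^d\Big(\int\lambda_\omega\nabla\tilde w\cdot\nabla w+o(1)\|\tilde w\|\|w\|\Big),\\
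R_\eps(w^\eps)&=-\eps^d\Big(\int\lambda_\omega G\cdot\nabla w+o(1)\|w\|\Big),\\
R^*_\eps(w^\eps)&=\eps^d\Big(\int\lambda_\omega P\cdot\nabla w+o(1)\|w\|\Big).
\end{align*}

Write $e=e_h+(K_\eps)^\eps$ with $e_h\in V_h\cap V_0$ and $K_\eps\in W$. Testing the equation for $e$ with $e_h$ gives $\|e_h\|\le C\eps^d(1+\|K_\eps\|)$. Testing with $w^\eps$ then gives
\[
\int\lambda_\omega(G+\nabla K_\eps)\cdot\nabla w=o(1)(1+\|K_\eps\|)\|w\| .
\]
The choice $w=K_\eps$ shows that $K_\eps$ is bounded. Hence $K_\eps\to K$ and $\|e_h\|=O(\eps^d)$.

It follows that $R_\eps^*(e)=\eps^d\int\lambda_\omega P\cdot\nabla K+o(\eps^d)$ and $\|e\|_{L^2}^2=O(\eps^{d+2})$. The first term of \eqref{eq:split} is
\[
\eps^d\Big(|\omega|\,\ell(u_h,p_h)(x_k)+\dl\int_\omega G\cdot P\Big)+o(\eps^d).
\]
Division by $|E_\eps|=\eps^d|\omega|(1+o(1))$ proves the claim.
\end{proof}

\section{Connection between continuous and discrete sensitivities}\label{sec:conn}

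\subsection{Resolving the interface does not recover the topological derivative}

The largest conforming space of degree $q$ on the cut mesh is
\[
V^{\rm cut}(\phi)=\{v\in H^1(D): v\text{ has degree}\le q\text{ on each }\tau\cap\Omega(\phi)\text{ and each }\tau\setminus\Omega(\phi)\}.
\]
In the situation of Section \ref{sec:enr}, the following observation applies to it.

\begin{lemma}\label{lem:glue}
Let $v\in H^1(D)$ be a polynomial on $\tau\setminus E_\eps$ for each $\tau\ni x_k$. Extend these polynomials to the whole elements. The resulting function $\tilde v$ is in $H^1$ of the patch, and $\int_{E_\eps}\nabla v=\int_{E_\eps}\nabla\tilde v$.
\end{lemma}

\begin{proof}
Since $d\ge2$, each facet through $x_k$ has a nonempty relatively open part outside $\overline{E_\eps}$. The two adjacent polynomials agree there, hence on the whole facet. So $\tilde v$ is in $H^1$. The difference $v-\tilde v$ is an $H^1$ function on the patch that vanishes outside $E_\eps$, so its gradient has integral zero.
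\end{proof}

For $d=1$ the lemma is false, because the values at the two ends of the inclusion are independent. This is why enrichment succeeds in \cite{GG26}.

\begin{corollary}\label{cor:cut}
For the discretization by $V^{\rm cut}$ with $s=0$, and for all $\xi,\xi'\in\R^d$,
\[
\Big|d\J(\phi)(x_k)-\ell(u_h,p_h)(x_k)-\frac{\dl}{|\omega|}\int_\omega G\cdot P\Big|\le\lambda_1\|G-\xi\|_\infty\|P-\xi'\|_\infty .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:glue}, $V^{\rm cut}(\phi_\eps)=V^{\rm cut}(\phi)\oplus W^\eps$. Here $W$ consists of the $H^1$ functions that have degree at most $q$ on each $C_\tau\cap\omega$ and vanish outside $\omega$. Theorem \ref{thm:enriched} applies.

Since $\int_\omega\nabla w=0$ for $w\in W$, we may replace $G$ by $G-\xi$ in the equation for $K$, and $P$ by $P-\xi'$ in the last term of $B_W$. Then $\|\nabla K\|_{L^2}\le|\omega|^{1/2}\|G-\xi\|_\infty$, and the estimate follows.
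\end{proof}

Thus resolving the interface adds only a product of two gradient jumps to \eqref{eq:standard}. If the discrete solutions converge in $W^{1,\infty}$ near the node, the limit contains $\dl\,I$ in place of $M$.

Common XFEM spaces also change the approximation outside the inclusion. We treat all of them at once on the following test problem:
\begin{equation}\label{eq:test}
\begin{gathered}
D=(0,1)^d,\quad\Gamma_D=\{x^{(d)}\in\{0,1\}\},\quad g_D=x^{(d)},\quad\hat u=x^{(d)}-1,\quad\phi\equiv1,\\
c_1=\alpha_i=f_i=0,\qquad c_2=\tilde\alpha_i=1,\qquad\lambda_1\ne\lambda_2 .
\end{gathered}
\end{equation}
Here $x^{(d)}$ is the last coordinate. We have $\Omega=\emptyset$, $u=x^{(d)}$, $p=x^{(d)}(x^{(d)}-1)/\lambda_2$ and $\ell=0$.

\begin{theorem}\label{thm:nogo}
Fix $q,q'\ge1$, $r>0$ and a compact set $D_0\subset D$. In \eqref{eq:test}, discretize $\phi$ with $S_h^q$ and $\phi_\eps$ with any space $V_\eps$, with $s=0$, such that
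\begin{itemize}
\item[(i)] $S_h^q\subset V_\eps\subset S_h^q+H^1_0(B(x_k,rh))$;
\item[(ii)] each $v\in V_\eps$ is a polynomial of degree at most $q'$ on $\tau\setminus E_\eps$, for all $\tau\ni x_k$.
\end{itemize}
Then there are $c,C>0$ such that, for small $h$ and all $x_k\in D_0$,
\begin{align*}
\limsup_{\eps\searrow0}\big|Q_{k,\eps}-\dl\,\nabla u(x_k)\cdot\nabla p(x_k)\big|&\le Ch,\\
\liminf_{\eps\searrow0}\big|Q_{k,\eps}-d_{\omega_k}g(\emptyset)(x_k)\big|&\ge c\,|2x_k^{(d)}-1|-Ch .
\end{align*}
\end{theorem}

The hypotheses hold when the nodes of the cut elements are enriched by $|\phi_\eps|$ or by the ridge function of \cite{Moes}, multiplied by polynomials of any fixed degree. Nothing is assumed inside the inclusion.

\begin{proof}
We have $u_h=u$, so $p_h$ is the Galerkin approximation of $p$. By (F3), $\|p-p_h\|_{W^{1,\infty}}\le Ch$ in a neighbourhood of $D_0$.

Since $u$ is the exact solution, $R_\eps(v)=-\dl\int_{E_\eps}\partial_dv$. For small $\eps$, Lemma \ref{lem:glue} and (F1) give
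\[
|R_\eps(e)|\le C|E_\eps|\,\|\nabla\tilde e\|_{L^\infty}\le C|E_\eps|\,h^{-d/2}\|\nabla e\|_{L^2},
\]
and therefore $\|e\|_{H^1}\le C|E_\eps|h^{-d/2}$. So the last term of \eqref{eq:split} is $o(|E_\eps|)$. By the adjoint equation for $p$,
\[
R_\eps^*(e)=a_\emptyset(e,p_h-p)+\dl\int_{E_\eps}\nabla e\cdot\nabla p_h=a_\emptyset(e-\Pi_he,\,p_h-p)+o(|E_\eps|).
\]
By (i) and (F2), $e-\Pi_he$ is supported in a ball of radius $Ch$ around $x_k$. Hence
\[
|a_\emptyset(e-\Pi_he,\,p_h-p)|\le C\|e\|_{H^1}\,h^{d/2}\,h\le Ch|E_\eps| .
\]
The mean of $F(u_h,p_h)$ over $E_\eps$ is $\dl\,\nabla u(x_k)\cdot\nabla p(x_k)+O(h)$. This proves the first estimate.

For the second, note that $\omega_k$ is a translate of the patch, so \eqref{eq:gap} holds uniformly in $h$ and $k$. It remains to use $\nabla p=\lambda_2^{-1}(2x^{(d)}-1)\nabla u$ in \eqref{eq:TD}.
\end{proof}

We turn to the unfitted Nitsche method of Hansbo and Hansbo \cite{HH} with linear elements, on which CutFEM for interface problems is based. Its unknowns are pairs $v_1\in S_h^1|_\Omega$, $v_2\in S_h^1|_{D\setminus\Omega}$. To the broken form $a_\Omega$ it adds
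\[
\int_\Gamma\frac\gamma h[u][v]-\{\lambda\partial_nu\}[v]-\{\lambda\partial_nv\}[u],\qquad[v]=v_1-v_2,\quad\{\lambda\partial_nv\}=\sum_{i=1}^2\kappa_i\lambda_i\partial_nv_i .
\]
Here $\gamma>0$ is fixed and $\kappa_i$ is the volume fraction of material $i$ in the element.

\begin{proposition}\label{prop:nitsche}
Let $\alpha_1=\alpha_2=0$ and $\phi\equiv1$, and let $x_k$ be an interior node. Then, for the Nitsche method on a fixed mesh,
\[
\J(\phi_\eps)-\J(\phi)=\eps^{d-1}\,\frac{2d^2h\,c_2\tilde\alpha_2f_2}{\gamma\,|\partial\omega_k|}\int_Db_k\int_D(u_h-\hat u)b_k+o(\eps^{d-1}).
\]
In particular, if $c_2\tilde\alpha_2f_2\ne0$ and $\hat u<u_h$ in $D$, then $|Q_{k,\eps}|$ grows like $1/\eps$ at every interior node.
\end{proposition}

The proof is in Appendix \ref{app:nitsche}.

\subsection{Recovering the topological derivative}

The corrector $K_\xi$ extends outside the inclusion, on the scale of the inclusion. We now put it into the space. Call $W$ \emph{balanced} if
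\[
\int_{C_\tau}\nabla w=0\qquad\text{for all }w\in W\text{ and all }\tau\ni x_k .
\]
This condition prevents the enrichment from reacting to the jumps of $\nabla u_h$ outside the inclusion.

\begin{lemma}\label{lem:bal}
For every $W$ and constant fields $\xi,\xi'$, we have $B_W(\xi,\xi')=\xi'\cdot M_W\xi$. If $W$ is balanced, then
\[
|B_W(G,P)|\le\Big(|\dl|+\frac{(\dl)^2}{\min(\lambda_1,\lambda_2)}\Big)\|G\|_\infty\|P\|_\infty .
\]
\end{lemma}

\begin{proof}
The identity $\int\lambda_\omega G\cdot\nabla w=\dl\int_\omega G\cdot\nabla w$ holds if $G$ is constant, because $w$ has compact support. It also holds if $G$ is constant on each cone and $W$ is balanced. The same is true for $P$.

In the first case, $K=K_\xi^W$, and \eqref{eq:corr} gives the formula. In the second case, testing with $K$ gives $\min(\lambda_1,\lambda_2)\|\nabla K\|_{L^2}\le|\dl|\,|\omega|^{1/2}\|G\|_\infty$. The bound follows by the Cauchy--Schwarz inequality on $\omega$.
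\end{proof}

\begin{proposition}\label{prop:dfunctions}
For every $\delta>0$ there is a balanced space $W\subset C_c^\infty(\R^d)$ of dimension at most $d$ with $|M_W-M|\le\delta$. Conversely, every space with $\dim W<d$ satisfies $|M_W-M|\ge c(\dl)^2$, with $c$ from \eqref{eq:gap}.
\end{proposition}

\begin{proof}
We first show that balanced functions are dense in $\dot H$. For each facet $\Sigma$ of the cones, choose $\theta_\Sigma\in C_c^\infty(\R^d)$ with $\int_\Sigma\theta_\Sigma=1$ whose support meets no other facet. The function $\theta_{\Sigma,t}(y)=t^{1-d}\theta_\Sigma(y/t)$ has the same two properties, and $\|\nabla\theta_{\Sigma,t}\|_{L^2}^2=Ct^{-d}$. Given $w\in C_c^\infty(\R^d)$, put
\[
w_t=w-\sum_\Sigma\Big(\int_\Sigma w\Big)\theta_{\Sigma,t}.
\]
This function has integral zero over every facet, so it is balanced by the divergence theorem. Moreover, $w_t\to w$ in $\dot H$ as $t\to\infty$.

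Now let $W$ be spanned by balanced approximations of $K_\xi$ for the $d$ coordinate vectors $\xi$. If these are close enough, \eqref{eq:pyth} gives $|M_W-M|\le\delta$.

If $\dim W<d$, the linear map $\xi\mapsto K_\xi^W$ vanishes at some unit vector $\xi$. Then $\xi\cdot M_W\xi=\dl$, and \eqref{eq:gap} applies.
\end{proof}

\subsection{A discretization that recovers both derivatives}

Let all nodal values of $\phi$ be nonzero, and put $\phi^-=\min(\phi,0)$, $\phi^+=\max(\phi,0)$. Call a node \emph{isolated} if its sign differs from that of all its neighbours. Let $\mathcal C$ be the set of elements on which $\phi$ changes sign and which have no isolated vertex.

The ridge function $\psi$ equals $\phi^--I_h\phi^-$ on the elements of $\mathcal C$ and zero elsewhere. It is continuous, because it vanishes on every face on which $\phi$ has one sign. We use functions
\begin{equation}\label{eq:ansatz}
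w=v+\psi z,\qquad v\in S_h^1,\quad z\in S_h^1|_{\bigcup\mathcal C}.
\end{equation}
The nodal values of $w$ determine $v$, and then $w$ determines $z$. On $\tau\in\mathcal C$, the function $w$ agrees in material $i$ with the polynomial $w^i$, where
\begin{equation}\label{eq:sides}
w^1=v+(I_h\phi^+)z,\qquad w^2=v-(I_h\phi^-)z,\qquad w^1-w^2=\phi z .
\end{equation}
We regard both polynomials as defined on all of $\tau$ and set $\Theta(w)=(\lambda_1\nabla w^1-\lambda_2\nabla w^2)\cdot\nabla\phi$.

\begin{definition}\label{def:method}
The \emph{two-scale discretization} uses the functions \eqref{eq:ansatz} and the form
\[
s(w,\tilde w)=\sum_{\tau\in\mathcal C}\int_\tau\Theta(w)\Theta(\tilde w)+h^2\nabla z\cdot\nabla\tilde z .
\]
At each isolated interior node $x_k$ it adds the space $W_k^\eps$ with $\eps=|\phi_k|$, whenever its functions are supported in the patch. Here $W_k$ is a space from Proposition \ref{prop:dfunctions} for $\omega_k$ and $\delta=h$. It is chosen independently of $\eps$, and $s$ ignores this component.
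\end{definition}

Let $\Omega=\{\Phi<0\}$ and $\Gamma=\{\Phi=0\}$. We assume that $\Phi,\hat u\in C^\infty(\overline D)$, that $\Phi\ne0$ on $\partial D$, and that $\nabla\Phi\ne0$ on $\Gamma$. By elliptic regularity, $u$ and $p$ are smooth away from $\partial D$, up to $\Gamma$ from either side. To exclude strong singularities at $\partial D$, we assume that they belong to $H^2$ in both materials.

For $x_k\in\Sh$, let $y_k$ be a nearest point on $\Gamma$, and put
\[
m_k=\lim_{\eps\searrow0}\frac{|E_\eps|}{\eps}=\int_{\{\phi=0\}}\frac{b_k}{|\nabla\phi|}\,dS .
\]
These weights sum to $\int_{\{\phi=0\}}|\nabla\phi|^{-1}dS$, which is of order one. Raising $\phi_k$ shrinks the design, so the classical counterpart of $d\J(\phi)(x_k)$ is $-L(y_k)$.

\begin{theorem}[Consistency]\label{thm:consistent}
Let $\phi\in S_h^1$ have nonzero nodal values and satisfy $\|\phi-\Phi\|_{L^\infty}\le C_0h^2$. For small $h$, the numerical topological-shape derivative of the two-scale discretization exists at every interior node. For every compact set $D_0\subset D\setminus\Gamma$ and small $h$,
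\begin{align}
\max_{x_k\in D_0}\big|d\J(\phi)(x_k)-d_{\omega_k}g(\Omega)(x_k)\big|&\le C(D_0)\,h,\label{eq:consT}\\
\sum_{x_k\in\Sh}m_k\,\big|d\J(\phi)(x_k)+L(y_k)\big|&\le C\,h^{1/2}.\label{eq:consS}
\end{align}
The constants do not depend on how small the nodal values of $\phi$ or the cut parts of the elements are.
\end{theorem}

The proof is in Appendix \ref{app:cons}.

\section{Conclusions}\label{sec:concl}

We extended the formula of \cite{GG} to all dimensions and polynomial degrees, to level set functions with nodal zeros, and to enriched spaces. For $d\ge2$, the two terms missing from it have different causes. The shape term comes from the kink at the interface, and a stabilized ridge enrichment restores it. The topological term comes from the field outside the inclusion, which polynomials on the scale of the mesh cannot represent. It is restored by $d$ functions on the scale of the inclusion.

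Some limitations remain. At the interface we prove convergence in a weighted mean, not at each node, and we do not claim that the rate $h^{1/2}$ is optimal. The spaces $W_k$ depend on the contrast and on the shape of $\omega_k$, and require a local computation. The discrete cost may jump when the set $\mathcal C$ changes. We have not tested the method numerically.

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:nitsche}}\label{app:nitsche}

\begin{proof}
Here $\omega$ is a translate of the patch and $E_\eps=x_k+\frac{\eps}{1+\eps}\omega$. For $v\in S_h^1$, let $j(v)$ be the integral of $\partial_nv$ over the boundary of the patch, taken from inside. Computing on each element gives
\[
j(v)=-d\int_D\nabla v\cdot\nabla b_k,\qquad\int_{\partial E_\eps}\partial_nv=\Big(\frac\eps{1+\eps}\Big)^{d-1}j(v).
\]

Write a pair of unknowns as $v_2=v\in S_h^1$ and $v_1=v+c+w$. Here $c\in\R$, and $w\in S_h^1|_{E_\eps}$ has mean zero on $\partial E_\eps$. For $v\in V_0$ we use the norm
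\[
N^2=\|\nabla v\|_{L^2(D)}^2+\|\nabla w\|^2_{L^2(E_\eps)}+|\partial E_\eps|\,c^2 .
\]
By scaling, $\kappa_1=O(\eps^d)$ and
\[
\|v\|_{W^{1,\infty}}\le CN,\qquad\|w\|_\infty+\eps\|\nabla w\|_\infty\le C\eps^{1-d/2}N,\qquad|c|\le C\eps^{(1-d)/2}N .
\]
Inserting these bounds term by term shows that the Nitsche form equals
\begin{equation}\label{eq:diag}
\lambda_2\int_D\nabla v\cdot\nabla v'+\lambda_1\int_{E_\eps}\nabla w\cdot\nabla w'+\frac\gamma h|\partial E_\eps|\,cc'+O(\eps^{1/2})NN' .
\end{equation}
The largest neglected terms are $c'\int_{\partial E_\eps}\partial_nv=O(\eps^{(d-1)/2})NN'$, its transpose, and $\int_{\partial E_\eps}ww'=O(\eps)NN'$. In particular, the form is coercive for small $\eps$.

Regard $u_h$ and $p_h$ as pairs without jump, and define $R_\eps$, $R_\eps^*$ with the Nitsche form. The same bounds give
\[
R_\eps(v,c,w)=\lambda_2\eps^{d-1}j(u_h)\,c+O(\eps^{d/2})N,\qquad R^*_\eps(v,c,w)=-\lambda_2\eps^{d-1}j(p_h)\,c+O(\eps^{d/2})N .
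\]
By \eqref{eq:diag}, the difference $e$ of the states is therefore $(0,c_0,0)$, up to an error $o(\eps^{(d-1)/2})$ in the norm $N$, where
\[
c_0=\frac{\lambda_2h\,j(u_h)}{\gamma|\partial\omega|}.
\]

The derivation of \eqref{eq:split} is unchanged, because $u_h$ and $p_h$ have no jumps. Its first term is $O(\eps^d)$ and its last term is $o(\eps^{d-1})$. Hence
\[
\J(\phi_\eps)-\J(\phi)=-\lambda_2\eps^{d-1}j(p_h)\,c_0+o(\eps^{d-1}).
\]
Testing the unperturbed equations with $b_k$ gives $\lambda_2j(u_h)=-df_2\int b_k$ and $\lambda_2j(p_h)=2dc_2\tilde\alpha_2\int(u_h-\hat u)b_k$. This proves the expansion. The last claim follows since $|E_\eps|$ is of order $\eps^d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:consistent}}\label{app:cons}

\begin{proof}
Write $\Omega_h=\Omega(\phi)$ and $\Gamma_h=\{\phi=0\}$. An inverse estimate gives $\|\nabla(\phi-\Phi)\|_\infty\le Ch$. The cut elements lie within distance $Ch$ of $\Gamma$, so there are $O(h^{1-d})$ of them. On these elements, $|\phi|\le Ch$ and $c\le|\nabla\phi|\le C$. Also $|\Omega\triangle\Omega_h|\le Ch^2$.

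Near $\Gamma$, the gradient $\nabla\phi$ is close to a fixed nonzero vector on each patch. So $\phi$ has no local extremum there, and no node is isolated. Thus $\mathcal C$ is the set of all cut elements, and $\Sh$ is the set of their vertices.

\medskip\noindent\emph{Step 1: energy estimate.}
Extend $u_1$ and $u_2$ smoothly across $\Gamma$. They agree on $\Gamma$, so $(u_1-u_2)/\Phi$ is smooth near $\Gamma$. Let $\zeta$ be this quotient times a cutoff function that equals one near $\Gamma$ and vanishes near $\partial D$. Then $u_r=u-\min(\Phi,0)\zeta$ lies in $H^2(D)$ and equals $u_2$ near $\Gamma$. Define a function of the form \eqref{eq:ansatz} by
\[
u_*=\Pi_hu_r+I_h(\phi^-\zeta)+\psi\,I_h\zeta .
\]
It equals $g_D$ on $\Gamma_D$.

On an uncut element, $u_*-\Pi_hu_r$ equals $0$ or $I_h(\phi\zeta)$, and $I_h(\phi\zeta)=\Phi\zeta+O(h)$ in $W^{1,\infty}$. On a cut element, the outer polynomial from \eqref{eq:sides} is
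\[
u_*^2=\Pi_hu_r+\big[I_h(\phi^-\zeta)-(I_h\phi^-)(I_h\zeta)\big].
\]
The bracket does not change if a constant is subtracted from $\zeta$. It is therefore $O(h^2)$, and its gradient is $O(h)$. Together with $u_*^1=u_*^2+\phi I_h\zeta$, this gives
\begin{equation}\label{eq:interp}
\|u_*^i-u_i\|_{W^{1,\infty}(\tau)}\le Ch\qquad(\tau\in\mathcal C,\ i=1,2).
\end{equation}
Continuity of the flux now implies $\Theta(u_*)=O(h)$, so $s(u_*,u_*)\le Ch^3$. On $\Omega\triangle\Omega_h$, the gradients of $u$ and $u_*$ are bounded. Altogether, $\|u-u_*\|_{H^1}\le Ch$.

For $e=u_h-u_*$, the continuous and discrete state equations yield
\[
a_{\Omega_h}(e,e)+s(e,e)=\int_D(f_{\Omega_h}-f_\Omega)e+(a_\Omega-a_{\Omega_h})(u,e)+a_{\Omega_h}(u-u_*,e)-s(u_*,e).
\]
The first two terms on the right are integrals over $\Omega\triangle\Omega_h$ and are bounded by $Ch\|e\|_{H^1}$. Hence
\begin{equation}\label{eq:energy}
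\|e\|_{H^1}^2+s(e,e)\le Ch^2 .
\end{equation}
The same construction gives $p_*$, and \eqref{eq:interp} and \eqref{eq:energy} hold for $p$ as well. Indeed, the right-hand sides of the two adjoint equations differ by $O(h)$ in $L^2$.

\medskip\noindent\emph{Step 2: nodes away from the interface.}
Let $x_k\in\mathfrak T^\pm$ be an interior node. The perturbation makes $x_k$ isolated. It makes no neighbour isolated, since for $d\ge2$ every neighbour is adjacent to another neighbour. It changes neither $\mathcal C$ nor the values of $\phi$ on $\bigcup\mathcal C$. So Theorem \ref{thm:enriched} applies with $W=W_k$, and the derivative exists.

Cover $D_0$ by finitely many balls $B$ with $B\Subset B'\Subset B''\Subset D\setminus\Gamma$. In $B''$, the coefficients are constant and $u-u_h$ satisfies the standard Galerkin orthogonality. By (F3) and \eqref{eq:energy}, $\|u-u_h\|_{W^{1,\infty}(B')}\le Ch$.

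For the adjoint state, let $\rho\in H^1_0(B')$ solve
\[
-\lambda_\Omega\operatorname{div}\nabla\rho+\alpha_\Omega\rho=-2c_2\tilde\alpha_\Omega(u-u_h).
\]
The $W^{2,r}$ estimate with $r>d$ gives $\|\rho\|_{W^{1,\infty}(B')}\le Ch$. Now (F3) applies to the pair $p-\rho$, $p_h$, and gives $\|p-p_h\|_{W^{1,\infty}(B)}\le Ch$.

Consequently, $G=\nabla u(x_k)+O(h)$ and $P=\nabla p(x_k)+O(h)$ for $x_k\in D_0$. By bilinearity, Lemma \ref{lem:bal} and the choice $\delta=h$,
\[
B_{W_k}(G,P)=\nabla p(x_k)\cdot M_{W_k}\nabla u(x_k)+O(h)=\nabla p(x_k)\cdot M\nabla u(x_k)+O(h).
\]
Inserting this in \eqref{eq:enriched} proves \eqref{eq:consT}.

\medskip\noindent\emph{Step 3: estimates on cut elements.}
Let $\tau\in\mathcal C$, and let $e_z$ be the $z$-component of $e$. One of the materials, say material $i$, fills at least half of $\tau$. By (F1), $\|e^i\|_{H^1(\tau)}\le C\|e\|_{H^1(\tau)}$. Let $i'$ be the other index. From \eqref{eq:sides},
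\[
\Theta(e)=\dl\,\nabla e^i\cdot\nabla\phi+\lambda_{i'}\big(e_z|\nabla\phi|^2+\phi\,\nabla e_z\cdot\nabla\phi\big).
\]
This bounds $\|e_z\|_{L^2(\tau)}$ in terms of $\|e\|_{H^1(\tau)}$, $\|\Theta(e)\|_{L^2(\tau)}$ and $h\|\nabla e_z\|_{L^2(\tau)}$. Since $e^1-e^2=\phi e_z$, the same quantities bound $\|e^{i'}\|_{H^1(\tau)}$.

For $x_k\in\Sh$, define
\[
\eta_k=h+\max\big(\|e^1\|_{W^{1,\infty}(\tau)}+\|e^2\|_{W^{1,\infty}(\tau)}+\|e_z\|_{L^\infty(\tau)}+h\|\nabla e_z\|_{L^\infty(\tau)}\big).
\]
The maximum is taken over the cut elements $\tau\ni x_k$ and over $e\in\{u_h-u_*,\,p_h-p_*\}$. Inverse estimates and \eqref{eq:energy} give $\sum_kh^d\eta_k^2\le Ch^2$. There are $O(h^{1-d})$ nodes in $\Sh$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:eta}
\sum_{x_k\in\Sh}\varrho_k\le Ch^{1/2},\qquad\text{where }\varrho_k=h^{d-1}(\eta_k+\eta_k^2).
\end{equation}

Let $z$ be the $z$-component of $u_h$. On the cut elements containing $x_k$, we obtain from \eqref{eq:interp} and $\zeta\nabla\Phi=[\partial_nu]\,n$ on $\Gamma$ that
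\begin{equation}\label{eq:local}
\begin{gathered}
u_h^i=u(y_k)+O(\eta_k),\qquad\nabla u_h^i=\nabla u_i(y_k)+O(\eta_k),\qquad\Theta(u_h)=O(\eta_k),\\
z\nabla\phi=([\partial_nu]\,n)(y_k)+O(\eta_k),\qquad|\nabla(b_kz)|\le C(1+\eta_k)/h .
\end{gathered}
\end{equation}
The same relations hold for $p_h$.

\medskip\noindent\emph{Step 4: nodes at the interface.}
Let $x_k\in\Sh$. For small $\eps$, the functions $\phi+\eps b_k$ and $\phi$ have the same signs at all nodes. So the unknowns $(v,z)$ range over a fixed space. By Lemma \ref{lem:vol} and \eqref{eq:sides}, the system matrix, the load and the cost are right differentiable at $\eps=0$. Hence $d\J(\phi)(x_k)$ exists. By the adjoint equation, $m_k\,d\J(\phi)(x_k)$ is the $\eps$-derivative of the Lagrangian with the components $(v,z)$ of $u_h$ and $p_h$ held fixed. This derivative has three parts.

The first part comes from the moving interface. Note that $m_k\le Ch^{d-1}$. By Lemma \ref{lem:vol} and \eqref{eq:local}, this part equals
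\begin{multline}\label{eq:part1}
-\int_{\Gamma_h}\big(F_1(u_h^1,p_h^1)-F_2(u_h^2,p_h^2)\big)\frac{b_k}{|\nabla\phi|}\,dS\\
=-m_k\big(\ell(u,p)+\lambda_1\nabla u_1\cdot\nabla p_1-\lambda_2\nabla u_2\cdot\nabla p_2\big)(y_k)+O(\varrho_k).
\end{multline}

The second part comes from the moving basis functions. Suppose that $\phi_k>0$. By \eqref{eq:sides}, the $\eps$-derivatives of $u_h^1$ and $u_h^2$ are $b_kz$ and $0$. Within the patch, $\Omega_h$ lies in the cut elements, and $b_k$ vanishes on the boundary of the patch. Terms without gradients contribute $O(h^d(1+\eta_k)^2)=O(\varrho_k)$. For the gradient term, \eqref{eq:local} and the divergence theorem give
\begin{align}
\int_{\Omega_h}\lambda_1\nabla(b_kz)\cdot\nabla p_h^1&=\lambda_1\nabla p_1(y_k)\cdot\int_{\Gamma_h}b_kz\,\frac{\nabla\phi}{|\nabla\phi|}\,dS+O(\varrho_k)\notag\\
&=m_k\big((\lambda\partial_np)[\partial_nu]\big)(y_k)+O(\varrho_k).\label{eq:part2}
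\end{align}
If $\phi_k<0$, the derivatives of $u_h^1$ and $u_h^2$ are $0$ and $-b_kz$. The integral then extends over $D\setminus\Omega_h$, whose outer normal is $-\nabla\phi/|\nabla\phi|$. The two signs cancel and $\lambda_2\partial_np_2=\lambda_1\partial_np_1$, so the result is again \eqref{eq:part2}. In the same way, the variation of $p_h$ contributes
\[
m_k\big((\lambda\partial_nu)[\partial_np]\big)(y_k)+O(\varrho_k).
\]

The third part comes from $s$, in which only $\Theta$ depends on $\eps$. The $\eps$-derivatives of $\Theta(u_h)$ and $\Theta(p_h)$ are supported in the patch and are $O((1+\eta_k)/h)$. Each is multiplied by the other factor, which is $O(\eta_k)$ by \eqref{eq:local}. So this part is $O(\varrho_k)$.

Adding the three parts and comparing with \eqref{eq:L}, we find
\[
m_k\,d\J(\phi)(x_k)=-m_kL(y_k)+O(\varrho_k).
\]
Together with \eqref{eq:eta}, this proves \eqref{eq:consS}. No estimate above used a lower bound on $|\phi_i|$ or on the size of the cut parts.
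\end{proof}

\end{document}
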